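\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Regular Matroids are Nearly $\ell$-Equitable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akrami, Liu, Raj and V\'egh proved that a union of $k$ disjoint bases of a matroid can be repartitioned into $k$ bases that share one prescribed set evenly. They conjectured that $\ell$ disjoint sets can be shared simultaneously, up to an additive error depending only on $\ell$. We prove this conjecture for all regular matroids, with error $O(\ell^3)$, regardless of the rank and of $k$. For graphic and cographic matroids the error is $O(\ell^{5/2})$, and the partition can be computed in polynomial time. To our knowledge, no bound independent of the rank was available even for three sets and two spanning trees. As an application, goods of $\ell$ kinds can be divided under a regular matroid constraint so that the allocation is envy-free up to a number of goods depending only on $\ell$.
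\end{abstract}

\section{Introduction}
Consider a matroid $\M$ whose ground set $E$ is the union of $k$ disjoint bases, together with disjoint sets $S_1,\ldots,S_\ell\subseteq E$. We look for a partition of $E$ into $k$ bases, each of which receives about a $1/k$ fraction of every $S_j$.

Fekete and Szab\'o \cite{FS} showed that for two spanning trees and one set, the shares can be made equal up to rounding, and they asked whether this holds in all matroids. The equitability theorem of Akrami, Liu, Raj and V\'egh \cite{ALRV} answers this question positively for every $k$. The same paper shows that for two sets the shares can be made to differ by at most two, and that the graphic matroid of $K_4$ attains this value. Its method gives no bound for three sets, and the general case is posed as a conjecture.

\begin{conjecture}[{\cite[Conjecture 1.5]{ALRV}}]\label{conj}
For every $\ell$ there is a number $f(\ell)$ with the following property. Whenever the ground set of a matroid is the union of $k$ disjoint bases and $S_1,\ldots,S_\ell$ are disjoint subsets of it, some partition into bases $B_1,\ldots,B_k$ satisfies $\bigl||B_i\cap S_j|-|S_j|/k\bigr|\le f(\ell)$ for all $i$ and $j$.
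\end{conjecture}

Our main result proves the conjecture for regular matroids, with a polynomial $f$.

\begin{theorem}\label{thm:main}
Let $\M$ be a regular matroid whose ground set $E$ is the union of $k$ disjoint bases, and let $S_1,\ldots,S_\ell\subseteq E$ be disjoint. Then $E$ has a partition into bases $B_1,\ldots,B_k$ such that
\begin{equation}\label{eq:main}
\Bigl(\sum_{j=1}^{\ell}\bigl(|B_i\cap S_j|-|B_{i'}\cap S_j|\bigr)^2\Bigr)^{1/2}\le 8(\ell+1)^3\qquad\forall i,i'\in[k].
\end{equation}
In particular, Conjecture~\ref{conj} holds for regular matroids with $f(\ell)=8(\ell+1)^3$.
\end{theorem}

Sets that overlap can also be shared with an error depending only on $\ell$: apply the theorem to the cells of their Venn diagram. For graphs we obtain a better bound and an algorithm.

\begin{theorem}\label{thm:graphic}
If $\M$ is graphic or cographic, the right-hand side of \eqref{eq:main} can be replaced by $4(\ell+1)^{5/2}$. For $k=2$ one can achieve $\bigl||B_1\cap S_j|-|B_2\cap S_j|\bigr|\le 4\ell(\ell+2)$ for every $j$. These partitions can be computed in polynomial time.
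\end{theorem}

Both theorems reduce to the case $k=2$. There the main tool is a property of three-element cocircuits that holds in every matroid.

\begin{definition}
A \emph{splitting} of $\M$ is a map $\sigma:E\to\{\pm1\}$ such that $\sigma^{-1}(1)$ and $\sigma^{-1}(-1)$ are bases. A matroid that has a splitting is a \emph{block matroid}.
\end{definition}

\begin{theorem}\label{thm:triad}
Let $C$ be a three-element cocircuit of a block matroid $\M$. The elements of $C$ can be named $a,b_1,b_2$ so that the following holds for both $i=1$ and $i=2$. The minor $\M_i=\M\backslash b_i/b_{3-i}$ is a block matroid, and for every splitting $\tau$ of $\M_i$ and every $s\in\{\pm1\}$, there is a splitting $\sigma$ of $\M$ that agrees with $\tau$ outside $C$ and has $\sigma(b_i)=s$.
\end{theorem}

Thus we may decide which of two elements to delete, and later we may decide which basis the deleted element joins.

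We do not settle Conjecture~\ref{conj} for arbitrary matroids. Our induction needs a small circuit, a small cocircuit or a suitable separation, and a general block matroid need not have any of these. We also leave open whether $f$ can be an absolute constant, a possibility raised in \cite{ALRV}.

\subsection{An Application in Fair Division}
Suppose that $E$ is a set of goods to be divided among $k$ agents, and that agent $i$ has a monotone valuation $v_i:2^E\to\R$. A \emph{feasible allocation} is a partition $(B_1,\ldots,B_k)$ of $E$ into bases of $\M$. It is \emph{envy-free up to $c$ goods} if for all $i,i'$ there is a set $X\subseteq B_{i'}$ with $|X|\le c$ and $v_i(B_i)\ge v_i(B_{i'}\setminus X)$. We say that the goods are of \emph{$\ell$ kinds} if $E$ has a partition $S_1,\ldots,S_\ell$ such that each $v_i(X)$ is determined by the numbers $|X\cap S_j|$. The kinds need not be related to the matroid, and the valuations need not be identical or additive.

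\begin{corollary}[of Theorem~\ref{thm:main}]\label{cor:fair}
If $\M$ is regular, the goods are of $\ell$ kinds, and a feasible allocation exists, then some feasible allocation is envy-free up to $4(\ell+1)^{7/2}$ goods.
\end{corollary}

\subsection{Related literature}
\paragraph{One weight function.}
B\'erczi, Liu, Reis and Tarnawski \cite{BLRT} extended the equitability theorem from one set to one nonnegative weight function: the weights of the bases can be made to differ by at most the largest weight of an element. Oki and Schwarcz \cite{OS} independently obtained such a result for matroids representable in characteristic zero. These theorems balance a single linear function, whereas Conjecture~\ref{conj} concerns several at once.

\paragraph{Several sets.}
In strongly base orderable matroids, any number of disjoint sets can be shared evenly, by a theorem of Davies and McDiarmid \cite{DM}. For graphs, earlier work treats stars of vertices. Fekete and Szab\'o \cite{FS} split the stars of three pairwise nonadjacent vertices evenly between two spanning trees. H\"orsch \cite{H} and Illingworth, Powierski, Scott and Tamitegama \cite{IPST} balanced all stars between two spanning trees up to a constant.

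\paragraph{Exchange sequences in regular matroids.}
B\'erczi, M\'atrav\"olgyi and Schwarcz \cite{BMS} proved Gabow's conjecture for regular matroids: two disjoint bases can be interchanged by symmetric exchanges that move each element once. One set is balanced at some point of such a sequence, but different sets may be balanced at different points. Our induction follows the outline of theirs. They reduce along tight sets and three-element cocircuits, and then use the decomposition theorem of Seymour \cite{Sey}, in the form given by Aprile and Fiorini \cite{AF}, to locate a graphic piece. Lemma~\ref{lem:find} is a variant of that last step. For graphs, the cocircuit reduction is the classical splitting off at a vertex of degree three. What is new here is the way reductions are chosen so that their errors cancel, together with the treatment of the graphic piece.

\subsection{Overview of techniques}
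Let $k=2$, and record the imbalances of $S_1,\ldots,S_\ell$ in a vector. Returning from the minor $\M_i$ of Theorem~\ref{thm:triad} to $\M$ changes this vector by $\pm z_1\pm z_2$, where $z_1$ and $z_2$ depend only on which sets contain $a$, $b_1$ and $b_2$. We control the sign of $z_i$, but not the other sign. There are only $O(\ell^3)$ possible pairs $(z_1,z_2)$. Among the steps with the same pair, we use $\M_1$ and $\M_2$ alternately. Then controlled and uncontrolled changes in the coefficient of each $z_i$ alternate, and the coefficient can be kept between $-2$ and $2$. This proves Theorem~\ref{thm:graphic} in Section~\ref{sec:graphic}.

A regular block matroid may have no small circuit or cocircuit. In Section~\ref{sec:regular} we then find a piece, called a \emph{lobe}, to which the graphic theorem applies. From a balanced partition of the lobe we extract two sets that can be given to the two bases in either order. This changes the imbalance by $\pm\delta$ for a short vector $\delta$, with a sign of our choice. All such signs are chosen together by a standard rounding argument.

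\section{Preliminaries}\label{sec:prelim}
We follow the terminology of Oxley \cite{Ox}. The rank function is $r$, the dual matroid is $\M^*$, and $X+e$ and $X-e$ stand for $X\cup\{e\}$ and $X\setminus\{e\}$. We use the \emph{symmetric exchange property} \cite{Bru}: for disjoint bases $B,B'$ and $e\in B$, there is $e'\in B'$ such that $B-e+e'$ and $B'-e'+e$ are bases.

\paragraph{Tight sets.}
Let $\M$ be a block matroid. It has no loops or coloops, and it has the same splittings as $\M^*$. Every set $X$ satisfies $|X|\le 2r(X)$, and $X$ is \emph{tight} if equality holds. Both bases of a splitting contain exactly $r(X)$ elements of a tight set $X$. Hence, for tight $X$, the matroids $\M$ and $(\M|X)\oplus(\M/X)$ have the same splittings. A nonempty block matroid is \emph{irreducible} if $\emptyset$ and $E$ are its only tight sets. By the rank formula for the dual, $X$ is tight in $\M$ exactly when $E\setminus X$ is tight in $\M^*$. Connected components and two-element circuits are tight. This gives the following.

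\begin{fact}\label{fact:tight}
Every block matroid has the same splittings as a direct sum of irreducible minors of it. An irreducible block matroid is connected and has an irreducible dual. If it has more than two elements, then all its circuits and cocircuits have at least three elements.
\end{fact}

\paragraph{Instances.}
Fix $\ell\ge1$. Let $\Lambda\subseteq\R^\ell$ consist of the zero vector and the $\ell$ standard unit vectors, and put
\[
g=4\ell(\ell+2).
\]
An \emph{instance} $I=(\M,\lambda)$ is a block matroid, possibly empty, with a labelling $\lambda:E\to\Lambda$. Disjoint sets $S_1,\ldots,S_\ell$ are encoded by giving the $j$th unit vector to the elements of $S_j$, and $0$ to all remaining elements. Minors inherit the labels. We write
\[
\lambda(X)=\sum_{e\in X}\lambda(e),\qquad d(\sigma)=\sum_{e\in E}\sigma(e)\lambda(e),\qquad D(I)=\{d(\sigma):\sigma\text{ is a splitting of }\M\}.
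\]
Note that $D(I)=-D(I)$. For a direct sum, $D$ is the Minkowski sum of the sets belonging to the summands, and for the empty instance it is $\{0\}$.

\paragraph{Regular matroids.}
Regular matroids are binary, and their class is closed under minors, duality and direct sums. We view the elements of a binary matroid as vectors over $\mathbb F_2$ and write $\spn X$ for the linear span of $X$. For a vector $y$, the notation $X+y$ means that $y$ is appended as a new element. A \emph{cycle} is a disjoint union of circuits. A \emph{cocycle} is a disjoint union of cocircuits, or equivalently, the support in $E$ of a linear functional.

Let $\N,\N'$ be binary matroids whose ground sets intersect in $Z$. Their \emph{sum} is the binary matroid on $E(\N)\Delta E(\N')$ whose cycles are those sets $C\Delta C'$ that avoid $Z$, where $C$ and $C'$ are cycles of $\N$ and $\N'$. It is a \emph{$2$-sum} if both matroids have at least three elements and $Z$ is a single element that is a loop or coloop of neither. It is a \emph{$3$-sum} if both have at least seven elements and $Z$ is a three-element circuit of both that contains a cocircuit of neither. We need the following standard properties \cite{Sey,Ox}.

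\begin{fact}\label{fact:sum}
Let $\M$ be a $2$-sum or $3$-sum of $\N$ and $\N'$, and let $P=E(\N)\setminus Z$. A subset of $P$ is a cycle of $\M$ if and only if it is a cycle of $\N$, and the same is true for cocycles. For a $2$-sum, $\spn P\cap\spn{E\setminus P}$ has exactly one nonzero vector $y$, and $P+y$ represents $\N$.
\end{fact}

A matroid is \emph{basic} if it is graphic, cographic, or isomorphic to the ten-element matroid $R_{10}$.

\begin{theorem}[Seymour \cite{Sey}; see {\cite[Theorem 6]{AF}}]\label{thm:seymour}
Every $3$-connected regular matroid other than $R_{10}$ is obtained from graphic and cographic matroids, placed at the nodes of a tree, by performing one $3$-sum for each edge of the tree, in any order.
\end{theorem}

\begin{corollary}\label{cor:leaf}
A connected regular matroid $\M$ that is not basic is either a $2$-sum of $\N$ and $\N'$ with $\N$ basic, or a $3$-sum of $\N$ and $\N'$ with $\N$ graphic or cographic.
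\end{corollary}
\begin{proof}
If $\M$ is $3$-connected, take a leaf of the tree in Theorem~\ref{thm:seymour}. Otherwise write $\M$ as a $2$-sum of $\N_0$ and $\N_1$ with $\N_0$ as small as possible. Then $\N_0$ is connected and regular. Sums along disjoint sets can be performed in either order, so $\N_0$ is not itself a $2$-sum, and hence it is $3$-connected. If $\N_0$ is basic, we are done. If not, its tree has at least two leaves. Let $\N$ be the matroid at a leaf that does not contain the element shared with $\N_1$.
\end{proof}

Finally, we recall a well-known rounding argument, in the style of \cite{BG,BF}.

\begin{lemma}\label{lem:signs}
If $\delta_1,\ldots,\delta_m\in\R^\ell$ have Euclidean norm at most $K$, then $\|\sum_t\varepsilon_t\delta_t\|_2\le\sqrt\ell\,K$ for some $\varepsilon\in\{\pm1\}^m$.
\end{lemma}
\begin{proof}
A vertex $u$ of the polytope $\{u\in[-1,1]^m:\sum_t u_t\delta_t=0\}$ has at most $\ell$ coordinates outside $\{\pm1\}$. For independent random signs $\varepsilon_t$ with means $u_t$, the expectation of $\|\sum_t\varepsilon_t\delta_t\|_2^2$ is $\sum_t(1-u_t^2)\|\delta_t\|_2^2\le\ell K^2$.
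\end{proof}

\section{Proof of the Graphic Theorem}\label{sec:graphic}
We first prove Theorem~\ref{thm:triad} and express it in terms of the sets $D(I)$. We then show how to chain reductions without accumulating error, and derive Theorem~\ref{thm:graphic}.

\subsection{Cocircuits and Reductions}
\begin{proof}[Proof of Theorem~\ref{thm:triad}]
Every basis meets $C$. Hence, in each splitting, one of the two bases contains exactly one element of $C$, which we call the \emph{odd} element.

\begin{claim}\label{claim:odd}
In any splitting, the odd element can be symmetrically exchanged with another element of $C$, which then becomes odd.
\end{claim}
\begin{proof}
Let $e$ be the odd element and $B$ its basis. By symmetric exchange, $e$ has a partner $e'$ in the other basis. The basis $B-e+e'$ meets $C$, whereas $B-e$ does not. So $e'\in C$.
\end{proof}

By the claim, at least two elements of $C$ are odd in some splitting. Call two such elements $b_1$ and $b_2$, and call the third element $a$. By symmetry it suffices to treat $i=1$.

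Take a splitting with bases $B,B'$ such that $b_1\in B$ and $a,b_2\in B'$. Then $B-b_1$ is a basis of the hyperplane $E\setminus C$, so $B-b_1+b_2$ is a basis of $\M$. Therefore $B-b_1$ and $B'-b_2$ are bases of $\M/b_2$, and they partition the ground set of $\M_1$. Thus $\M_1$ is a block matroid, and its bases are bases of $\M/b_2$.

Now let $\tau$ be any splitting of $\M_1$, with bases $A,A'$, where $a\in A'$. Both $A+b_2$ and $A'+b_2$ are bases of $\M$. Since $A$ avoids $C$, it is a basis of $E\setminus C$, and $A+b_1$ is a basis of $\M$ as well. So $A+b_1$ and $A'+b_2$ form a splitting of $\M$ that extends $\tau$ and has odd element $b_1$. Claim~\ref{claim:odd} gives a second splitting that agrees with $\tau$ outside $C$ and gives $b_1$ the opposite sign. One of the two has $\sigma(b_1)=s$.
\end{proof}

\begin{definition}\label{def:red}
Let $I$ be an instance.
\begin{enumerate}[label=(\roman*)]
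\item Let $\alpha,\beta_1,\beta_2\in\Lambda$ and $z_i=\beta_i-\alpha$. A \emph{two-way reduction} of $I$ of \emph{type} $(\alpha,\beta_1,\beta_2)$ is a pair of instances $I_1,I_2$, each with fewer elements than $I$, with the following property. For all $i\in\{1,2\}$, $d\in D(I_i)$ and $s\in\{\pm1\}$, there is $s'\in\{\pm1\}$ such that
\[
d+sz_i+s'z_{3-i}\in D(I).
\]
\item A \emph{free reduction} of $I$ with vector $\delta$ is an instance $I'$ with fewer elements than $I$ such that $d+\delta\in D(I)$ and $d-\delta\in D(I)$ for all $d\in D(I')$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:twoway}
If the matroid of an instance has exactly two elements, or has a three-element circuit or cocircuit, then the instance has a two-way reduction to minors.
\end{lemma}
\begin{proof}
If $E=\{a,b\}$, then $D(I)=\{\pm(\lambda(b)-\lambda(a))\}$. Two empty instances form a reduction of type $(\lambda(a),\lambda(b),\lambda(a))$.

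For a three-element cocircuit, use the minors of Theorem~\ref{thm:triad}. The signs of any splitting add up to zero, so $\sigma(a)+\sigma(b_1)+\sigma(b_2)=\tau(a)$. Consequently
\[
d(\sigma)=d(\tau)+\sigma(b_1)\bigl(\lambda(b_1)-\lambda(a)\bigr)+\sigma(b_2)\bigl(\lambda(b_2)-\lambda(a)\bigr).
\]
Since $\sigma(b_i)$ can be prescribed, this is a reduction of type $(\lambda(a),\lambda(b_1),\lambda(b_2))$. For a circuit, apply the same argument to $\M^*$ and dualize the two minors.
\end{proof}

\subsection{Alternating the reductions}
\begin{lemma}\label{lem:alternate}
Let $\C$ be a class of matroids closed under minors and direct sums, and let $K\ge0$. Suppose that every irreducible instance over $\C$ has a two-way reduction, or a free reduction with $\|\delta\|_2\le K$, to instances over $\C$. Then for every instance $I$ over $\C$ there are vectors $d',d''$ with
\[
d'+d''\in D(I),\qquad \|d'\|_\infty\le g,\qquad \|d''\|_2\le\sqrt\ell\,K.
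\]
\end{lemma}
\begin{proof}
A reduction of one summand of a direct sum yields a reduction of the whole sum, with the same type or vector. By Fact~\ref{fact:tight}, the hypothesis therefore extends to all nonempty instances over $\C$. Fix a linear order on $\Lambda$. After interchanging $I_1$ and $I_2$ where necessary, all types satisfy $\beta_1\le\beta_2$.

\paragraph{Going down.}
Starting from $I$, apply reductions until the instance is empty. When a two-way reduction of type $\theta$ occurs for the $t$th time, continue with $I_1$ if $t$ is odd and with $I_2$ if $t$ is even. Let $\delta_1,\ldots,\delta_m$ be the vectors of the free reductions that were used. Choose signs $\varepsilon_1,\ldots,\varepsilon_m$ by Lemma~\ref{lem:signs}, and let $d''=\sum_t\varepsilon_t\delta_t$.

\paragraph{Going up.}
We undo the reductions in reverse order, maintaining a vector in the set $D$ of the current instance. Initially this vector is $0$. For each type $\theta$, with associated vectors $z_{\theta,1}$ and $z_{\theta,2}$, we keep two integer counters $c_{\theta,1}$ and $c_{\theta,2}$, initially zero.

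To undo the $t$th free reduction, add $\varepsilon_t\delta_t$ to the vector. To undo a reduction of type $\theta$ at which we continued with $I_i$, choose $s\in\{\pm1\}$ with $s\,c_{\theta,i}\le0$, and take $s'$ from Definition~\ref{def:red}. Add $sz_{\theta,i}+s'z_{\theta,3-i}$ to the vector, $s$ to $c_{\theta,i}$, and $s'$ to $c_{\theta,3-i}$. We call the change of $c_{\theta,i}$ \emph{controlled}. At the end we obtain $d'+d''\in D(I)$, where
\[
d'=\sum_\theta\bigl(c_{\theta,1}z_{\theta,1}+c_{\theta,2}z_{\theta,2}\bigr).
\]

Consider one counter. By the rule used on the way down, its controlled and uncontrolled changes alternate. A controlled change takes a value in $[-2,2]$ to a value in $[-1,1]$. An uncontrolled change takes a value in $[-1,1]$ to a value in $[-2,2]$. As the counter starts at zero, it never leaves $[-2,2]$.

Each $\beta\in\Lambda$ occurs $\ell+2$ times as an entry of the pairs $\beta_1\le\beta_2$. Also, exactly $2\ell$ ordered pairs of labels differ in coordinate $j$. Hence
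\[
|d'(j)|\le 2(\ell+2)\sum_{\alpha,\beta\in\Lambda}|\beta(j)-\alpha(j)|=4\ell(\ell+2)=g.\qedhere
\]
\end{proof}

To pass from two bases to $k$ bases we rebalance pairs, as in \cite{ALRV}.

\begin{lemma}\label{lem:k}
Let $\C$ be a class closed under restriction, and suppose that every instance $I$ over $\C$ has some $d\in D(I)$ with $\|d\|_2\le L$. If the ground set of a labelled matroid in $\C$ is the union of $k$ disjoint bases, then it has a partition into bases with $\|\lambda(B_i)-\lambda(B_{i'})\|_2\le L$ for all $i,i'$.
\end{lemma}
\begin{proof}
Start with any partition into bases. If $B_i,B_{i'}$ violate the bound, replace them by the two bases that the hypothesis provides for the restriction to $B_i\cup B_{i'}$. The sum $\lambda(B_i)+\lambda(B_{i'})$ is unchanged and the difference becomes shorter. By the parallelogram law, $\sum_i\|\lambda(B_i)\|_2^2$ decreases. This is an integer between $0$ and $|E|^2$, so the process stops after at most $|E|^2$ steps.
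\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphic}]
An irreducible graphic block matroid comes from a connected graph with $n\ge2$ vertices and $2n-2$ edges. Some vertex has degree at most three, so there is a cocircuit with at most three elements. By Fact~\ref{fact:tight}, either the matroid has two elements or this cocircuit has exactly three. Thus Lemma~\ref{lem:twoway} applies, and Lemma~\ref{lem:alternate} with $K=0$ shows that every graphic instance has a splitting with $\|d(\sigma)\|_\infty\le g$. The same holds for cographic instances, since duality preserves splittings. This is the statement for $k=2$. For general $k$, use Lemma~\ref{lem:k} with $L=\sqrt\ell\,g\le4(\ell+1)^{5/2}$.

As for the running time, a partition into bases is found by the matroid partition algorithm. Nontrivial tight sets are found by minimizing the submodular function $2r(X)-|X|$ over the sets that contain one given element and avoid another. Each application of Lemma~\ref{lem:alternate} uses at most $|E|/2$ reductions. Each reduction is chosen and undone by the explicit steps in the proof of Theorem~\ref{thm:triad}.
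\end{proof}

\section{Equitability for Regular Matroids}\label{sec:regular}
It remains to reduce those irreducible regular block matroids to which Lemma~\ref{lem:twoway} does not apply. We do this along the following kind of set. The \emph{star} of a vertex is the set of edges incident with it.

\begin{definition}\label{def:lobe}
A \emph{lobe} of a binary block matroid $\M$ is a set $P\subseteq E$ with $|P|=2r(P)-1\ge5$ that satisfies one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item The space $\spn P\cap\spn{E\setminus P}$ has exactly one nonzero vector $y$, and $P+y$ represents a basic matroid.
\item The restriction $\M|P$ is the cycle matroid of a connected graph with three distinguished vertices, called \emph{terminals}, and the star of every other vertex is a cocycle of $\M$.
\end{enumerate}
\end{definition}

\subsection{Finding a lobe}
\begin{lemma}\label{lem:find}
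Let $\M$ be an irreducible regular block matroid, other than $R_{10}$, in which all circuits and cocircuits have at least four elements. Then $\M$ or $\M^*$ has a lobe.
\end{lemma}
\begin{proof}
The matroid $\M$ is connected. By the degree count in the proof of Theorem~\ref{thm:graphic}, it is neither graphic nor cographic. Write it as a sum of $\N$ and $\N'$ along $Z$, as in Corollary~\ref{cor:leaf}, and let $P=E(\N)\setminus Z$ and $Q=E\setminus P$.

\paragraph{Case 1: a $2$-sum.}
Here $r(P)+r(Q)=r(E)+1$, so the numbers $2r(P)-|P|$ and $2r(Q)-|Q|$ add up to $2$. Both are positive by irreducibility. Hence $|P|=2r(P)-1$. We have $|P|\ge2$, and if $|P|=3$ then $P$ contains a circuit with at most three elements. So $|P|\ge5$, and $P$ satisfies (a) by Fact~\ref{fact:sum}.

\paragraph{Case 2: a $3$-sum.}
We first find $\M'\in\{\M,\M^*\}$ and a graph $H$ with $E(H)\subseteq P$ such that
\begin{itemize}
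\item[$(*)$] $H$ is connected and is not a tree, its cycle matroid is $\M'|E(H)$, and the stars of all but at most three of its vertices are cocycles of $\M'$.
\end{itemize}
Note that a nonempty cocycle of $\M$ or $\M^*$ has at least four elements.

Suppose that $\N$ is the cycle matroid of a connected graph $G$. Then $Z$ is a triangle containing no cut, so $H=G-Z$ is connected. By Fact~\ref{fact:sum}, its cycle matroid is $\M|P$, and the stars of the vertices outside the triangle are cocycles of $\M$. These vertices therefore have degree at least four. If $H$ were a tree, then, having at least four edges, it would contain such a vertex. It would then have at least four leaves, all on the triangle, which is impossible. So $(*)$ holds with $\M'=\M$.

Suppose instead that $\N^*$ is the cycle matroid of a connected graph $G$. Then $Z$ is a minimal cut, and $G-Z$ has two components. If both were trees, $\N$ would have rank two, and $P$ would contain a circuit of $\M$ with at most three elements. So some component $H$ is not a tree. At most three of its vertices are incident with $Z$. By Fact~\ref{fact:sum}, its cycle matroid is $\M^*|E(H)$, and the stars of its other vertices are cycles of $\M$. So $(*)$ holds with $\M'=\M^*$.

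Now choose $H$ satisfying $(*)$ with as few edges as possible, and let $n$ be its number of vertices. The star of a vertex of degree one is not a cocycle. Deleting such a vertex changes only one other star, and so preserves $(*)$. By minimality, all degrees are at least two, and all but at most three are at least four. Therefore
\[
|E(H)|\ge 2n-3=2r_{\M'}(E(H))-1.
\]
The set $E(H)$ is a nonempty proper subset of $E$, so it is not tight in $\M'$, and equality holds. Its size is odd and it contains a circuit, so $|E(H)|\ge5$. Thus $E(H)$ is a lobe of $\M'$ satisfying (b).
\end{proof}

\subsection{Reducing a lobe}
We begin with a lemma about graphs with three terminals. All forests are spanning. A forest \emph{isolates} a terminal if it has two components, one containing that terminal and the other containing the remaining two terminals.

\begin{lemma}\label{lem:forest}
Let $G$ be a graph with terminals $x_1,x_2,x_3$ and with edge labels in $\Lambda$. Suppose that its edge set is the disjoint union of a spanning tree $T$ and a forest $F$ that isolates a terminal. Then the edge set has a partition into $X$, $Y$ and $W$ such that
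\[
\|\lambda(X)-\lambda(Y)\|_\infty\le\|\lambda(T)-\lambda(F)\|_\infty+3
\]
and one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item The sets $X$ and $Y$ are forests that isolate the same terminal, and $W$ is a single edge that joins the two components of $X$ and also those of $Y$.
\item Each of $X$ and $Y$ is a forest with three components, one containing each terminal, and $W=\{w_{12},w_{13},w_{23}\}$. In both forests, $w_{ij}$ joins the components of $x_i$ and $x_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{median} of a spanning tree is the unique vertex lying on all three of its paths between terminals. We use the following observation three times. Suppose the edges are partitioned into a spanning tree $T'$ and a forest $F'$ that isolates $x_i$. If the path of $T'$ from $x_i$ to the median has an edge $w$ joining the components of $F'$, then $T'-w$, $F'$ and $\{w\}$ satisfy (A).

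Assume that $F$ isolates $x_1$. Let $F_1$ be the component of $F$ containing $x_1$, and let $o$ be the median of $T$. If the observation applies to $(T,F)$, we stop. Otherwise $o\in F_1$. Hence the paths of $T$ from $o$ to $x_2$ and to $x_3$ contain edges $a$ and $b$, respectively, that join the components of $F$. The forest $T-a-b$ has components $T_1,T_2,T_3$ with $x_i\in T_i$. The edge $a$ joins $T_1$ to $T_2$, and $b$ joins $T_1$ to $T_3$.

Let $R$ be the path from $x_2$ to $x_3$ in $F$. The medians $o_a$ and $o_b$ of the trees $F+a$ and $F+b$ lie on $R$. The forest $T-a$ isolates $x_2$, and $T-b$ isolates $x_3$. If the observation applies to $(F+a,T-a)$ or to $(F+b,T-b)$, we stop. Otherwise, all vertices of $R$ from $x_2$ to $o_a$ lie in $T_2$, and all vertices of $R$ from $o_b$ to $x_3$ lie in $T_3$. In particular, $o_a$ comes strictly before $o_b$. Choose an edge $c$ of $R$ between them with exactly one end in $T_2$.

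The forest $F-c$ has components $F_1,F_2,F_3$, with $x_2,o_a\in F_2$ and $x_3,o_b\in F_3$. The path from $x_1$ to $o_a$ in $F+a$ uses no edge of $R$, so $a$ joins $F_1$ to $F_2$. Likewise, $b$ joins $F_1$ to $F_3$. If $c$ joins $T_2$ to $T_3$, then (B) holds for
\[
X=T-a-b,\qquad Y=F-c,\qquad W=\{a,b,c\}.
\]
If $c$ joins $T_2$ to $T_1$, then (A) holds, with $x_3$ isolated, for
\[
X=T-a-b+c,\qquad Y=F-c+a,\qquad W=\{b\}.
\]

Up to interchanging $X$ and $Y$, the five outcomes change $\lambda(T)-\lambda(F)$ into $\lambda(X)-\lambda(Y)$ by adding, respectively,
\[
-\lambda(w),\quad \lambda(w)-2\lambda(a),\quad \lambda(w)-2\lambda(b),\quad \lambda(c)-\lambda(a)-\lambda(b),\quad 2\lambda(c)-2\lambda(a)-\lambda(b).
\]
All coordinates of these vectors lie in $[-3,3]$.
\end{proof}

\begin{lemma}\label{lem:lobe}
If a binary instance $I=(\M,\lambda)$ has a lobe, then it has a free reduction to a minor, with $\|\delta\|_\infty\le g+3$.
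\end{lemma}
\begin{proof}
Let $P$ be the lobe, $Q=E\setminus P$ and $V=\spn P$. In any splitting, one basis $B^+$ has $r(P)$ elements in $P$ and the other basis $B^-$ has $r(P)-1$. Put $Q^\pm=B^\pm\cap Q$. Then $Q^+$ is a basis of $\M/P$. The space $\spn{Q^-}$ has dimension $r(E)-r(P)+1$, and together with $V$ it spans $\spn E$. So it meets $V$ in exactly one nonzero vector $y$, which we call the \emph{port} of the splitting. For every $J\subseteq P$,
\begin{equation}\label{eq:port}
\begin{aligned}
Q^+\cup J\text{ is a basis of }\M&\iff J\text{ is a basis of }V,\\
Q^-\cup J\text{ is a basis of }\M&\iff J+y\text{ is a basis of }V.
\end{aligned}
\end{equation}
Let $\Pi\subseteq V\cap\spn Q$ be the set of ports of all splittings.

If $P$ satisfies (a), then $|\Pi|=1$. If $P$ satisfies (b), identify each edge of the graph with its incidence vector over $\mathbb F_2$. This identifies $V$ with the space of even sets of vertices. For a nonterminal $v$, the functional whose support is the star of $v$ vanishes on $Q$ and equals the $v$-coordinate on $V$. Hence every port is supported on the terminals, and can be regarded as a new edge between two terminals.

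Fix $y_0\in\Pi$. In both cases $P+y_0$ represents a basic matroid, and this is a block matroid by \eqref{eq:port}. Give $y_0$ the label $0$. There is a partition of $P$ into $T$ and $F$ such that
\[
T\text{ and }F+y_0\text{ are bases of }V,\qquad \|\lambda(T)-\lambda(F)\|_\infty\le g.
\]
For graphic and cographic matroids this is Theorem~\ref{thm:graphic}. For $R_{10}$ any splitting will do, since $g\ge12$.

\begin{claim}\label{claim:twins}
The set $P$ has a partition into $X$, $Y$ and $W$, with $|X|=|Y|\ge1$ and $\|\lambda(X)-\lambda(Y)\|_\infty\le g+3$, such that:
\begin{enumerate}[label=(\roman*)]
\item For all $U\subseteq W$ and $y\in\Pi$, the set $X\cup U$ is a basis of $V$ if and only if $Y\cup U$ is, and $(X\cup U)+y$ is a basis of $V$ if and only if $(Y\cup U)+y$ is.
\item For some $U\subseteq W$ and $y\in\Pi$, both $X\cup U$ and $(X\cup(W\setminus U))+y$ are bases of $V$.
\end{enumerate}
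\end{claim}
\begin{proof}
Suppose first that $\Pi=\{y_0\}$. By symmetric exchange, there is $w\in T$ such that $T-w+y_0$ and $F+w$ are bases of $V$. Take $X=T-w$, $Y=F$ and $W=\{w\}$. Then $X+w$, $Y+w$, $X+y_0$ and $Y+y_0$ are all bases of $V$, which gives (i) and (ii).

If $|\Pi|\ge2$, then $P$ satisfies (b), and $F$ isolates a terminal because $F+y_0$ is a spanning tree. Take $X,Y,W$ from Lemma~\ref{lem:forest}. Contracting $X$ and contracting $Y$ produce the same graph on the edges of $W$ and the ports, so (i) holds. In outcome (A), two of the three pairs of terminals are separated by $X$. As $|\Pi|\ge2$, one of these is a port $y$, and (ii) holds with $U=W$. In outcome (B), the set $W$ becomes a triangle after contracting $X$. Then (ii) holds with $y=y_0$ and with $U$ consisting of two edges of this triangle, one of them parallel to $y_0$.

In all cases $|X|=|Y|$, and these sets are nonempty because $|P|\ge5$ and $|W|\le3$.
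\end{proof}

Let $\M'=\M/X\backslash Y$ and $\delta=\lambda(X)-\lambda(Y)$. Take $U$ and $y$ from (ii), and a splitting of $\M$ with port $y$. By \eqref{eq:port}, the sets $Q^+\cup U$ and $Q^-\cup(W\setminus U)$ are bases of $\M/X$, and they partition the ground set of $\M'$. So $\M'$ is a block matroid with fewer elements than $\M$. Since $X$ is independent, adding $X$ to any basis of $\M'$ gives a basis of $\M$.

Let $A_1,A_2$ be the bases of an arbitrary splitting of $\M'$, and put $U_i=A_i\cap W$. The sets $X\cup U_1$ and $X\cup U_2$ are independent, and their sizes add up to $|P|=2r(P)-1$. We may therefore assume that $X\cup U_1$ is a basis of $V$. By (i), so is $Y\cup U_1$, and hence $A_1\cup Y$ is a basis of $\M$. Thus $B^+=A_1\cup Y$ and $B^-=A_2\cup X$ form a splitting of $\M$. Let $y'\in\Pi$ be its port. By \eqref{eq:port}, $(X\cup U_2)+y'$ is a basis of $V$. By (i), so is $(Y\cup U_2)+y'$, and by \eqref{eq:port} again, $A_2\cup Y$ is a basis of $\M$.

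We have shown that both $(A_1\cup X,A_2\cup Y)$ and $(A_1\cup Y,A_2\cup X)$ partition $E$ into bases. Hence $\M'$ is a free reduction with vector $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the hypothesis of Lemma~\ref{lem:alternate} for the class of regular matroids, with $K=\sqrt\ell\,(g+3)$. Let $I=(\M,\lambda)$ be an irreducible regular instance. If $\M$ has two elements, or a three-element circuit or cocircuit, use Lemma~\ref{lem:twoway}. If $\M$ is $R_{10}$, then the empty instance is a free reduction with any vector $\delta\in D(I)$, and $\|\delta\|_2\le10\le K$. In all remaining cases, Fact~\ref{fact:tight} and Lemma~\ref{lem:find} give a lobe of $\M$ or of $\M^*$. Since $\M^*$ is regular and has the same splittings as $\M$, Lemma~\ref{lem:lobe} provides the required free reduction.

By Lemma~\ref{lem:alternate}, every regular instance $I$ has some $d\in D(I)$ with
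\[
\|d\|_2\le\sqrt\ell\,g+\ell(g+3)\le8\ell^2(\ell+2)+3\ell\le8(\ell+1)^3.
\]
Lemma~\ref{lem:k} now gives \eqref{eq:main}. The bound on $f(\ell)$ follows because $|S_j|/k$ is the average of the numbers $|B_i\cap S_j|$.
\end{proof}

\section{Application in Fair Division}\label{sec:fair}
\begin{proof}[Proof of Corollary~\ref{cor:fair}]
Apply Theorem~\ref{thm:main} to the partition into kinds, and give $B_i$ to agent $i$. For two agents $i,i'$, let $u=\lambda(B_{i'})-\lambda(B_i)$. The coordinates of $u$ add up to zero, since the bundles have equal size. Its positive coordinates therefore add up to
\[
\tfrac12\|u\|_1\le\tfrac12\sqrt\ell\,\|u\|_2\le4(\ell+1)^{7/2}.
\]
For each $j$ with $u(j)>0$, remove $u(j)$ goods of kind $j$ from $B_{i'}$. What remains has no more goods of any kind than $B_i$. By monotonicity, agent $i$ values it at most as much as $B_i$.
\end{proof}

The allocation depends only on the matroid and on the kinds, so it can be chosen without knowing the valuations.

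\end{document}
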